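\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}

\title{Cops in Order of Seniority:\\
A Short Proof of Padded Decomposition for Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Abraham, Gavoille,
Gupta, Neiman and Talwar that $K_r$-minor-free graphs have efficient
$O(r)$-padded partitions. The same proof yields the optimal padding
parameter $O(\log r)$, first obtained by Conroy and Filtser.

The proof keeps the supernodes of a cop-decomposition in a list ordered by
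age, and labels each step by the first position at which the list changes.
Every vertex takes a center from a nearby step of smallest label. By
following a single shortest path we show that a ball uses only $O(r^4)$
centers, and Minkowski's inequality turns this count into a padding
guarantee.
\end{abstract}

\section{Introduction}

A padded decomposition breaks a graph at random into clusters of small
diameter, in such a way that any given small ball has a good chance of
staying in one piece. For graphs with an excluded minor, the best possible
quality of such a decomposition is now known, but the existing proofs are
long. Our purpose is to give one that can be checked in full in about three
pages.

Let $G=(V,E)$ be an undirected graph with nonnegative edge lengths. Write
$d$ for its shortest-path distance, and $B(z,t)=\{x\in V\mid d(z,x)\le t\}$.
A partition $P$ of $V$ is \emph{$\Delta$-bounded} if $d(x,y)\le\Delta$
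whenever $x$ and $y$ share a cluster. The cluster of $z$ is denoted $P(z)$.

\begin{definition}
A random $\Delta$-bounded partition $P$ is \emph{$(\beta,\delta)$-padded} if
\[
\Pr[B(z,\gamma\Delta)\subseteq P(z)]\ge 2^{-\beta\gamma}
\qquad\text{for all $z\in V$ and $0\le\gamma\le\delta$.}
\]
It is \emph{efficient} if a polynomial-time algorithm samples it.
\end{definition}

The main theorem of Abraham, Gavoille, Gupta, Neiman and
Talwar~\cite{AGGNT} provides such partitions of $K_r$-minor-free graphs,
with $\beta=O(r)$ and with $\delta$ an absolute constant. We prove it in the
following stronger form. (Graphs excluding a smaller clique are covered by
$r=4$.)

\begin{theorem}\label{thm:main}
Let $r\ge4$ and $\Delta>0$. Every $K_r$-minor-free graph has an efficient
$(\beta,\delta)$-padded $\Delta$-bounded random partition with
$\beta=176\lceil\log_2(192r^4)\rceil=O(\log r)$ and $\delta=1/176$.
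\end{theorem}

Klein, Plotkin and Rao~\cite{KPR} obtained $\beta=O(r^3)$, which
Fakcharoenphol and Talwar~\cite{FT} lowered to $O(r^2)$. The bound $O(r)$
of~\cite{AGGNT} then stood until Conroy and Filtser~\cite{CF} reached
$O(\log r)$, matching the lower bound given by expanders~\cite{Bar}. Thus
the bound in Theorem~\ref{thm:main} is theirs, and our contribution is the
proof.

\subsection{Discussion of Techniques}

\paragraph{Earlier Proofs.}
The proofs we know of a bound of $O(r)$ or better all start from Andreae's
strategy for the cops and robbers game~\cite{And}, as adapted
in~\cite{AGGNT}. One repeatedly removes a \emph{supernode}, which is a
thickened \emph{skeleton} of at most $r$ shortest paths. The difficulty is
that many skeletons may pass near the same vertex.

In~\cite{AGGNT} the thicknesses are truncated exponential variables, and the
expected number of nearby skeletons is bounded by a potential function and
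optional stopping. Filtser~\cite[full version]{Fil19} simplifies this by
dropping the truncation. He must then bound the probability that a vertex
falls in an overly thick supernode, and decompose such supernodes again.

A second route has three stages. Chang, Conroy, Le, Milenkovi\'c, Solomon
and Than~\cite{CCLMST} construct a deterministic \emph{buffered}
cop-decomposition, using an extra layer of recursion to repair the buffers.
From this one builds a sparse cover, with overlap $2^{O(r)}$~\cite{Fil24}
or, by a further recursion over separators, $O(r^4)$~\cite{CF}. Finally the
cover is converted into a padded partition~\cite{CF}.

\paragraph{Seniority and Labels.}
We follow the plan of the second route, but with a single recursion. The
supernodes are listed from oldest to youngest. Whenever one leaves the list,
all those behind it grow by $\Theta(\Delta/r)$. Growing by this amount, and
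charging the growth to a supernode that was cut off, are ideas
of~\cite{CCLMST}. With a list the charging is immediate, since a supernode
can move forward fewer than $r$ times. We never need to detect or repair a
violation of their buffer property. We only record a \emph{label} for each
step: the first position at which the list changed.

\paragraph{Choosing the Smallest Label.}
Fix a radius $\rho=\Theta(\Delta)$. The \emph{window} of a vertex $z$ runs
from the step that first touches $B(z,3\rho)$ to the step that first touches
$B(z,\rho)$. The vertex takes its center from a step of smallest label in
its window. Each step with that label eats into one fixed path leading to
$z$, so there are $O(r)$ such steps. The windows of all vertices in a ball
of radius $\rho$ are intervals with a common point, so together these
vertices choose only $O(r^2)$ steps. This rule is the main new ingredient.
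It was suggested by the separator recursion of~\cite{CF}, which it replaces,
and it removes any need to count all the skeletons near a vertex.

\subsection{Other Related Work}

The choice of centers defines a sparse partition in the sense of Jia et
al.~\cite{JLNRS}. That polynomial sparsity gives logarithmic padding is the
reduction of~\cite{CF}, proved there with the exponential shifts
of~\cite{MPX}. Our short proof of this step combines two known devices:
exponential clocks (see, e.g.,~\cite{BNS}), and raising distance functions
to a logarithmic power, which comes from the theory of Lipschitz
extension~\cite{JLS,Bas}. For graphs of bounded treewidth, logarithmic
padding was first shown by Filtser et al.~\cite{FFIKLMZ}.

\subsection{Organization of the Paper}

Section~\ref{sec:pre} fixes notation and the scale.
Section~\ref{sec:tools} reduces padding to choosing centers.
Section~\ref{sec:weak} chooses the centers and proves
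Theorem~\ref{thm:main}. None of the results cited above is used in the
proofs.

\section{Definitions and Notation}\label{sec:pre}

\paragraph{Graphs.}
For $A\subseteq V$, let $d_A$ be the distance in the induced subgraph
$G[A]$, and call $A$ \emph{connected} if $G[A]$ is. Two disjoint sets are
\emph{adjacent} if some edge joins them. A graph is $K_r$-minor-free exactly
when it has no $r$ disjoint, connected, pairwise adjacent vertex sets. A
\emph{$\rho$-net} of a path is a maximal set of its vertices whose pairwise
distances along the path exceed $\rho$. Every vertex of the path is within
distance $\rho$ of the net, along the path.

\paragraph{Normalization.}
We may assume $r\le|V|+4$, as a smaller $r$ only strengthens the theorem.
Scale the lengths so that
\[
\Delta=11\rho,\qquad\text{where }\rho:=2r .
\]
Delete the edges longer than $\Delta$, and subdivide every other edge into
$11\rho$ equal parts. The new graph has polynomial size, and it is still
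$K_r$-minor-free because $K_r$ has minimum degree at least $3$. Among the
original vertices no distance decreases, and distances of at most $\Delta$
do not change. Hence a padded $\Delta$-bounded partition of the new graph
restricts to one of the original graph. Treating components separately, we
assume from now on that \emph{$G$ is connected and every edge has length at
most $1$}.

\section{Analysis: From Few Centers to Padding}\label{sec:tools}

The following lemma contains all the probability in the paper.

\begin{lemma}\label{lem:round}
Let $p\ge1$ be an integer. Suppose we are given a map $c:V\to V$ such that
$d(z,c(z))\le5\rho$ and $|c(B(z,\rho))|\le2^p$ for all $z$. Then there is an
efficient random $11\rho$-bounded partition $P$ with
\[
\Pr[B(z,\varepsilon\rho)\subseteq P(z)]\ge(1-8\varepsilon)^p
\qquad\text{for all $z\in V$ and $0\le\varepsilon\le1/8$.}
\]
\end{lemma}

\begin{proof}
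For each center $i\in c(V)$, draw an independent exponential variable $E_i$
of rate $1$, and define
\[
g_i(x)=\max\Big\{0,\;1-\frac2\rho\, d\big(x,c^{-1}(i)\big)\Big\}.
\]
Put $x$ in the cluster of the center $i$ that minimizes $E_i/g_i(x)^p$,
where division by zero gives $\infty$. The minimum is finite because
$g_{c(x)}(x)=1$. So the chosen $i$ has $g_i(x)>0$, and therefore
$d(x,i)\le\rho/2+5\rho$. This shows that $P$ is $11\rho$-bounded.

Let $a_i$ and $b_i$ be the maximum and the minimum of $g_i$ on
$B=B(z,\varepsilon\rho)$. All of $B$ joins the cluster of $i$ if
$E_i/b_i^p<E_k/a_k^p$ for every $k\ne i$. For $b_i>0$ this is a race between
independent exponential variables, which $i$ wins with probability
$b_i^p/(b_i^p+\sum_{k\ne i}a_k^p)\ge b_i^p/\|a\|_p^p$. These events are
disjoint for different $i$, so
\[
\Pr[B\subseteq P(z)]\ge\big(\|b\|_p/\|a\|_p\big)^p .
\]
If $a_i>0$ then $c^{-1}(i)$ meets $B(z,\rho)$, so $a-b$ has at most $2^p$
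nonzero entries. Each of them is at most $4\varepsilon$, since $g_i$ is
$(2/\rho)$-Lipschitz. Thus $\|a-b\|_p\le8\varepsilon$, while
$\|a\|_p\ge a_{c(z)}=1$. By Minkowski's inequality,
$\|b\|_p\ge\|a\|_p-8\varepsilon\ge(1-8\varepsilon)\|a\|_p$.
\end{proof}

\section{A Weak-Diameter Partition}\label{sec:weak}

It remains to construct the map $c$. This part is deterministic.

\subsection{The Algorithm}

The procedure \texttt{Split} receives a connected set $C$ and a list $\cL$
of vertex sets, called \emph{supernodes}. A supernode $S$ is given a
\emph{skeleton} $T(S)$ and a \emph{domain} $\dom(S)$ when it is created, and
it keeps both as it grows. The first call is
\texttt{Split}$(V,\text{empty list})$. Each recursive call works on its own
copy of the list and of the supernodes in it.

\begin{algorithm}[ht]
\caption{\texttt{Split}$(C,\ \cL=(S_1,\dots,S_k))$}
\begin{algorithmic}[1]
\STATE Let the \emph{label} $\ell(C)$ be the least $j$ such that $S_j$ is
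not adjacent to $C$, or $k+1$ if there is no such $j$.
\STATE Delete from $\cL$ all supernodes not adjacent to $C$, keeping the
others in order.
\STATE Pick $u\in C$. For each $S\in\cL$, take a shortest path in $G[C]$
from $u$ to some vertex that has a neighbor in $S$. Let $T$ be the union of
$\{u\}$ and these paths. Append $T$ to $\cL$ as a new supernode, with
skeleton $T$ and domain $C$.
\STATE Let $U$ be the union of the supernodes now in positions
$\ge\ell(C)$. Take a shortest-path forest of $G[C\cup U]$ with root set $U$.
Add every $x\in C\setminus U$ with $d_{C\cup U}(x,U)\le2$ to the supernode
that contains its root.
\STATE Let $\cL_C$ be the resulting list. Call \texttt{Split}$(C',\cL_C)$
for each component $C'$ of $G[C\setminus\bigcup\cL_C]$.
\end{algorithmic}
\end{algorithm}

The sets $C$ on which \texttt{Split} is called are the \emph{regions}. The
children of a region are disjoint subsets of it that avoid its vertex $u$.
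Hence there are at most $|V|$ regions, and those containing any given vertex
form a chain. Let $C(z,t)$ be the smallest region containing $B(z,t)$. The
\emph{window} of $z$ is
\[
\cW(z)=\{\text{regions } C\mid C(z,\rho)\subseteq C\subseteq C(z,3\rho)\}.
\]
Fix a $\rho$-net on each of the paths that make up a skeleton, counting
$\{u\}$ as a path. The \emph{net points} of a supernode are those of its
skeleton. Each vertex now picks its center, breaking ties arbitrarily.

\begin{algorithm}[ht]
\caption{\texttt{Choose-Center}$(z)$}
\begin{algorithmic}[1]
\STATE Let $R(z)$ be a region of smallest label in $\cW(z)$.
\STATE Let $c(z)$ be a net point of some $S\in\cL_{R(z)}$ such that
$d_{\dom(S)}(z,c(z))\le5\rho$.
\end{algorithmic}
\end{algorithm}

\subsection{The Analysis}

Line numbers below refer to \texttt{Split}. The excluded minor is used only
in the following invariant.

\begin{invariant}\label{inv}
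Every call \texttt{Split}$(C,\cL)$ starts with these properties.
\begin{enumerate}
\item[(a)] The supernodes of $\cL$ are connected, pairwise disjoint,
pairwise adjacent, and disjoint from $C$. They cover all vertices outside
$C$ that have a neighbor in $C$.
\item[(b)] The supernode $S$ in position $i$ satisfies
$S\cup C\subseteq\dom(S)$, and $d_S(x,T(S))\le2(r-i)$ for all $x\in S$.
\end{enumerate}
Moreover, (b) also holds for $\cL_C$, and each of $|\cL_C|$, $\ell(C)$ and
the number of paths in the new skeleton is less than $r$.
\end{invariant}

\begin{proof}
Properties (a) and (b) are trivial for the first call. Suppose they hold for
a call on $C$. The supernodes that survive line~2 form a clique minor
together with $C$, so there are at most $r-2$ of them. They include the
first $\ell(C)-1$ supernodes of $\cL$. This gives the three numerical
bounds.

In line~4 the supernodes stay connected and disjoint, they gain only
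vertices of $C$, and the radius $\max_{x\in S}d_S(x,T(S))$ of each increases
by at most $2$. An old supernode that grows stood behind the deleted
supernode $S_{\ell(C)}$, so its position has dropped by at least one. The
new supernode has radius at most $2$ and position at most $r-1$. Hence (b)
holds for $\cL_C$, and so for the call on every child $C'\subseteq C$.

The new supernode is adjacent to all the survivors, by line~3. A vertex
outside $C'$ with a neighbor in $C'$ either lies in $C\cap\bigcup\cL_C$, or
lies outside $C$. In the latter case it belongs to an old supernode adjacent
to $C$, and that supernode survived. Thus (a) holds for the call on $C'$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:window}
Let $z\in V$, and let $j$ be the smallest label in $\cW(z)$.
\begin{enumerate}
\item[(i)] For every $C\in\cW(z)$, some $S\in\cL_C$ has
$d_{C\cup S}(z,S)\le3\rho$.
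\item[(ii)] At most $4\rho$ regions of $\cW(z)$ have label $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the window as $C_0\supset C_1\supset\dots\supset C_m$, where each
region is a child of the previous one. The ball $B(z,3\rho)$ is connected,
and it lies in $C_0$ but in no child of $C_0$. So it contains a vertex
$x\in\bigcup\cL_{C_0}$. Let $Q$ be a shortest path from $z$ to $x$. It has
length at most $3\rho$ and lies in $B(z,3\rho)\subseteq C_0$. This proves
(i) for $C_0$.

For $t\ge1$ we have $z\in C_t$ and $x\notin C_t$. Let $q_t$ be the first
vertex of $Q$ outside $C_t$, and let $y_t$ be the vertex before it. By
Invariant~\ref{inv}(a), $q_t$ belongs to a supernode of the list passed to
$C_t$. That supernode is adjacent to $C_t$, so it survives line~2. The part
of $Q$ from $z$ to $q_t$ now proves (i) for $C_t$.

For (ii), let $\lambda_t$ be the length of $Q$ from $z$ to $y_t$. The
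regions are nested, so $3\rho\ge\lambda_1\ge\dots\ge\lambda_m\ge0$. We claim
that
\begin{equation}\label{eq:progress}
\lambda_{t+1}<\lambda_t-1
\qquad\text{whenever $1\le t<m$ and $\ell(C_t)=j$.}
\end{equation}
All labels in the window are at least $j$. So the first $j-1$ supernodes of
the list passed to $C_0$ are neither deleted nor enlarged anywhere in the
window. They are disjoint from $C_0$, and therefore none of them contains
$q_t$. It follows that $q_t\in U$ in line~4 of the call on $C_t$. The part
of $Q$ from $y_{t+1}$ to $q_t$ lies in $C_t\cup U$, and its length is at
most $\lambda_t-\lambda_{t+1}+1$. This length must exceed $2$, since
otherwise $y_{t+1}$ would lie in $\bigcup\cL_{C_t}$ and not in $C_{t+1}$.
This proves~\eqref{eq:progress}.

Consequently at most $3\rho$ of the regions $C_1,\dots,C_{m-1}$ have label
$j$. With $C_0$ and $C_m$, the total is at most $3\rho+2\le4\rho$.
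\end{proof}

\begin{lemma}\label{lem:centers}
The center $c(z)$ exists for every $z\in V$, and $|c(B(v,\rho))|\le192r^4$
for every $v\in V$.
\end{lemma}

\begin{proof}
Let $S$ be the supernode given by Lemma~\ref{lem:window}(i) for $C=R(z)$. By
Invariant~\ref{inv}(b), we can walk inside $\dom(S)$ from $z$ to $S$, then
to $T(S)$, and then to a net point, with total length at most
$3\rho+2r+\rho=5\rho$. So $c(z)$ exists.

Now fix $v$. We first count the regions $R(z)$ for $z\in B(v,\rho)$. Every
such $z$ satisfies
\[
v\in B(z,\rho)\subseteq B(v,2\rho)\subseteq B(z,3\rho).
\]
Hence $\cW(z)$ is an interval in the chain of regions containing $v$, and it
includes the region $H=C(v,2\rho)$, which does not depend on $z$. Suppose
$R(z)$ has label $j$. The part of the chain from $H$ to $R(z)$ lies in
$\cW(z)$, so by Lemma~\ref{lem:window}(ii) it has at most $4\rho$ regions of
label $j$. Thus $R(z)$ is among the first $4\rho$ regions of label $j$ that
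we meet when we start at $H$ and walk up the chain, or down it. There are
two directions and fewer than $r$ labels, which leaves at most
$8\rho r=16r^2$ possibilities for $R(z)$.

Next we count the centers chosen from one region $R$. Suppose
$z\in B(v,\rho)$ has $R(z)=R$ and takes its center from $S\in\cL_R$. A
shortest path from $z$ to $v$ lies in
$B(z,\rho)\subseteq R\subseteq\dom(S)$, so $d_{\dom(S)}(v,c(z))\le6\rho$.
Each path of $T(S)$ is a shortest path in $G[\dom(S)]$. Its net points that
are this close to $v$ are therefore within $12\rho$ of each other along the
path, and there are at most $12$ of them. The list $\cL_R$ has fewer than
$r$ supernodes, each with fewer than $r$ paths. So $R$ accounts for at most
$12r^2$ centers, and the total is at most $16r^2\cdot12r^2=192r^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $|V|$ calls to \texttt{Split}, so the map $c$ is found by
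polynomially many shortest-path computations. It satisfies
$d(z,c(z))\le5\rho$, because distances in $G$ are at most those in a domain.
By Lemma~\ref{lem:centers}, we may apply Lemma~\ref{lem:round} with
$p=\lceil\log_2(192r^4)\rceil$. The resulting partition is efficient and
$\Delta$-bounded, as $\Delta=11\rho$. For $0\le\gamma\le1/176$, take
$\varepsilon=11\gamma$. Since $1-x\ge2^{-2x}$ on $[0,1/2]$,
\[
\Pr[B(z,\gamma\Delta)\subseteq P(z)]\ge(1-88\gamma)^p\ge2^{-176p\gamma}.
\qedhere
\]
\end{proof}

\section{Further Directions}

As in the main theorems of~\cite{AGGNT} and~\cite{CF}, the diameter of a
cluster is measured here in $G$. When it is measured inside the cluster, the
best padding parameter we know of is $O(r)$~\cite{Fil19}. Our argument does
not address that setting, since the vertices on the path from $z$ to $c(z)$
may choose other centers. It would be interesting to find a version of the
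smallest-label rule that is consistent along such paths.

\end{document}
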